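\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm,a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Stable roll waves of the inviscid Saint-Venant equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that some of Dressler's discontinuous roll waves are spectrally stable, a fact so far supported by numerical computations. For every Froude number $2<F\leq3$ we show that an explicit critical period separates unstable short waves from a band of waves that are diffusively stable with respect to all Floquet exponents. For every $F>2$ we also show that all roll waves are strictly stable at high frequencies, and that sufficiently long ones are unstable. The proofs treat a cell of the wave as a characteristic front of a scalar balance law and integrate the spectral problem outward from its characteristic point. They involve neither a small parameter nor computer assistance.

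\vspace{0.5em}
{\small\noindent{\bf Keywords:} roll waves; discontinuous traveling waves; characteristic points; spectral stability; balance laws.}

\vspace{0.5em}
{\small\noindent{\bf AMS Subject Classifications:} 35B35, 35L67, 35B10, 35P15, 76E15.}
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with the stability of the periodic trains of bores, known as roll waves, that form when a thin layer of water runs down a steep channel. We carry over to this question the view of characteristic points taken in \cite{DR,GR} for scalar balance laws.

\subsection{Overview of the results}

We consider the inviscid Saint-Venant equations
\begin{equation}\label{SV}
\partial_th+\partial_xq=0\,,\qquad
\partial_tq+\partial_x\Big(\frac{q^2}{h}+\frac{h^2}{2F^2}\Big)=h-\frac{|q|\,q}{h^2}\,,
\end{equation}
where $h$ is the height of the fluid, $q$ its flux and $F$ the Froude number. Uniform flow is unstable when $F>2$ \cite{Jeffreys}. In that regime Dressler \cite{Dressler} constructed periodic traveling waves with one shock and one characteristic (or sonic) point per period. Up to scaling and translation, there is one such wave for each $F>2$ and each period $X>0$. The question is whether any of them is stable.

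The spectral problem was set up by Noble \cite{Noble}, who obtained a high-frequency criterion and checked it for large periods. The closest work to ours is that of Johnson, Noble, Rodrigues, Yang and Zumbrun \cite{JNRYZ}. They introduced a periodic Evans--Lopatinsky determinant, expanded it at low frequencies, derived stability indices, and computed numerically a full stability diagram. In this diagram stable waves fill a band of intermediate periods, whose short-wave edge is the curve where a group velocity vanishes. Later, Rodrigues and Zumbrun \cite{RZ} derived linear damping estimates under the assumption of strict high-frequency stability, and Yang and Zumbrun \cite{YZ} studied transverse perturbations. For the viscous equations, stable waves are known to exist when $F$ is close to $2$, by a partly computer-assisted analysis of a Korteweg--de Vries limit in which viscosity is essential; see \cite{BJNRZ}. For \eqref{SV} itself, to our knowledge, spectral stability had not been proved for a single roll wave.

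We prove the following.
\begin{itemize}
\item For every $F>2$, every roll wave is strictly stable at high frequencies (Theorem~\ref{th:high}).
\item For every $F>2$, sufficiently long waves are unstable (Theorem~\ref{th:unstable}).
\item For every $F\in(2,3]$ there are periods $X_1<X_2$, with $X_1$ given by an algebraic condition on the profile, such that waves are unstable when $X<X_1$ and diffusively stable when $X_1<X<X_2$ (Theorem~\ref{th:stable}).
\end{itemize}
The last item is the main result. It shows that stable roll waves exist and that, in this range of Froude numbers, the low-frequency curve of \cite{JNRYZ} is a true stability boundary.

\subsection{Some technical comments}

We first fix the terminology, following \cite{JNRYZ}. Write \eqref{SV} as $\partial_tW+\partial_x\mathcal F(W)=\mathcal R(W)$. Consider a wave of speed $c$ whose profile $W$ is smooth on $(0,X)$, and set $\cA=\mathrm d\mathcal F(W)-c\,\mathrm I$ and
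\[
\{v\}_\xi:=v(X^-)-\e^{\ii\xi X}v(0^+)\,,\qquad \{v\}:=\{v\}_0\,.
\]
We call $\lambda\in\C$ an \emph{eigenvalue}, with Floquet exponent $\xi\in[-\pi/X,\pi/X]$, if some nonzero $(v,\chi)\in H^1(0,X;\C^2)\times\C$ solves
\begin{equation}\label{eigen}
(\cA v)_x=(\mathrm d\mathcal R(W)-\lambda)\,v\,,\qquad
\chi\,\big(\lambda\{W\}-\{\mathcal R(W)\}\big)=\{\cA v\}_\xi\,.
\end{equation}
Here $\chi$ is the displacement of the shock. The link with the spectrum of the linearized problem on the whole line is established in \cite{JNRYZ}. It is also shown there that $\lambda=0$ is an eigenvalue for every $\xi$, so that the following notion of stability is the strongest one can expect.

\begin{definition}
A roll wave is \emph{unstable} if it has an eigenvalue with positive real part. It is \emph{diffusively stable} if there are positive $\eta,\theta,\xi_0$ and an analytic curve $\lambda_c:(-\xi_0,\xi_0)\to\C$, with $\lambda_c(0)=0$ and $\Re\lambda_c(\xi)\leq-\theta\xi^2$, such that any eigenvalue $\lambda\neq0$ with $\Re\lambda\geq-\eta$ has a Floquet exponent $\xi\in(-\xi_0,\xi_0)$ and equals $\lambda_c(\xi)$.
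\end{definition}

The height $H$ of a roll wave solves the profile equation of a scalar balance law, with a source $g$. In the classification of Duch\^ene and Rodrigues \cite{DR}, its characteristic point is of the stable kind ($g'>0$) and its shock is of the unstable kind ($[g]/[H]>0$). The scalar model is therefore always unstable, and stability can only come from the coupling with the second, slow, family of characteristics.

The way we measure this coupling resembles the method of Gar\'enaux and Rodrigues \cite{GR}, which builds on \cite{DR}. There one replaces the derivative of a perturbation $\hat h$ by $(\hat h/H_x)_x$, which ignores translations and obeys a transport equation. One integrates this equation in the direction of characteristics, starting from the place they emanate from, with an adapted weight. The resulting bounds do not depend on the time frequency. Shocks are treated last, by gluing through the Rankine--Hugoniot conditions.

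For \eqref{SV} the transport equation is not closed. We first factor out the slow wave, as in Laplace's classical method for hyperbolic equations of second order. What remains is a Volterra system issued from the sonic point, in which the spectral parameter appears only through a factor of modulus at most one. Gluing then yields a dispersion relation
\[
\delta+\Lambda M_+(\Lambda)=\e^{\ii\xi X}\,\e^{-\Lambda T}\,\big(\delta+\Lambda M_-(\Lambda)\big)\,,\qquad\Lambda=2F\lambda\,,
\]
with explicit constants $T>0$ and $\delta\in\R$. Near the curve $\delta=0$ we prove that $|M_-|<\Re M_+$ on the whole half-plane $\Re\Lambda\geq0$. This handles low, intermediate and high frequencies at once.

\subsection{Perspectives and outline}

Our results are spectral, and nonlinear stability is not addressed. We do not locate the long-wave edge of the stable band. The restriction $F\leq3$ comes from the constants in Section~\ref{s:stable}, and the computations of \cite{JNRYZ} indicate that the band persists well beyond it. The reduction of Section~\ref{s:general} holds for all $F>2$ and could serve as a starting point for a validated computation of the whole diagram.

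Section~\ref{s:general} derives the dispersion relation and proves the results that hold for every Froude number. Section~\ref{s:stable} constructs the stable band.

\section{General roll waves}\label{s:general}

\subsection{Notation and results}

Let $F>2$ and define $\beta>1$ by $F=\beta^2+\beta$. By scaling we take the sonic height equal to $1$. We describe the profile $W=(H,Q)$ through $\tau=1/H$. Dressler's waves \cite{Dressler,JNRYZ} are then given by $c=1+1/F$, $Q=cH-1/F$ and
\begin{equation}\label{profile}
\tau_x=-\frac{\tau^2P(\tau)}{\tau^3-1}\,,\qquad
P(\tau):=\tau(F+1-\tau)^2-F^2=(\tau-1)(\beta^2-\tau)\big((\beta+1)^2-\tau\big)\,.
\end{equation}
On a cell, $\tau$ decreases from $\tau_-:=\tau(0^+)\in(1,\beta^2)$ to $\tau_+:=\tau(X^-)\in(0,1)$. The Rankine--Hugoniot condition reads
\begin{equation}\label{RH}
2\tau_-^2\tau_+^2=\tau_-+\tau_+\,,\qquad\text{that is,}\qquad
\tau_-+\frac1{2\tau_-^2}=\tau_++\frac1{2\tau_+^2}\,.
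\end{equation}
As $\tau_-$ increases from $1$ to $\beta^2$, the value $\tau_+$ decreases and the period $X$ increases from $0$ to $\infty$. From now on primes denote derivatives with respect to $\tau$, and subscripts $\pm$ on a function of $\tau$ denote its values at $\tau_\pm$.

Let $L$ be the affine function that coincides with $P$ at $\tau_\pm$. Its slope $m$ is positive since $P_+<0<P_-$. We set
\begin{equation}\label{delta}
\tau_0:=\frac{F+1}{3}\in(1,\beta^2)\,,\qquad
\delta:=-\frac{3}{F-2}\,L(\tau_0)\,.
\end{equation}
Note that $\delta<0$ whenever $\tau_-\leq\tau_0$.

\begin{theorem}\label{th:high}
For any $F>2$ and any roll wave, there exist positive $\eta$ and $R$ such that no eigenvalue satisfies both $\Re\lambda\geq-\eta$ and $|\lambda|\geq R$.
\end{theorem}

\begin{theorem}\label{th:unstable}
Let $F>2$.
\begin{enumerate}
\item Any roll wave with $\delta<0$ is unstable.
\item Any roll wave of sufficiently large period is unstable.
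\end{enumerate}
\end{theorem}

\begin{remark}
The first item is a form of the subharmonic index of \cite{JNRYZ}, included to make the sharpness of Theorem~\ref{th:stable} self-contained. The second one expresses that long waves inherit the instability of their limiting constant state, a principle due to Gardner \cite{Gardner} for smooth waves.
\end{remark}

\subsection{Reduction to a scalar equation}

\begin{lemma}\label{l:scalar}
Let $\lambda\neq0$ and $\Lambda=2F\lambda$. Then $\lambda$ is an eigenvalue with Floquet exponent $\xi$ if and only if there is a nonzero $\psi\in H^2(\tau_+,\tau_-)$ such that
\begin{equation}\label{psi}
P\psi''+\Lambda\psi'+\Big(\frac{\Lambda^2}{4}+\Lambda\,\tau(F+1-\tau)\Big)\frac{1-\tau^{-3}}{P}\,\psi=0
\end{equation}
and $E:=P\psi'+(\Lambda-m)\psi$ satisfies $E_+=\e^{\ii\xi X}E_-$.
\end{lemma}

\begin{proof}
In the moving frame and in the unknowns $h$ and $j=q-ch$, System \eqref{SV} reads
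\[
\partial_th+\partial_xj=0\,,\qquad
\partial_tj+\partial_x\Big(\frac{j^2}{h}+\frac{h^2}{2F^2}\Big)=h-\Big(c+\frac jh\Big)^2 .
\]
On the profile $j=-1/F$, and the velocity is $u=(F+1-\tau)/F>0$. The profile equation is $\alpha H_x=g(H)$, where $\alpha=(H-H^{-2})/F^2$ and $g=H-u^2=-P/(F^2\tau)$.

The linearized mass equation says that the perturbation has the form $\hat\jmath=-\lambda H\psi$, $\hat h=(H\psi)_x$, and $v\in H^1$ amounts to $\psi\in H^2$. The second equation becomes
\[
-\lambda^2H\psi+\Big(\frac{2\lambda}{F}\psi+\alpha\hat h\Big)_x=\frac{\mathrm dg}{\mathrm dH}\,\hat h+2u\lambda\psi\,.
\]
Since $\hat h/H_x=\psi-\tau\psi'$, we have
\[
(\alpha\hat h)_x-\frac{\mathrm dg}{\mathrm dH}\,\hat h=g\,\Big(\frac{\hat h}{H_x}\Big)_x=-g\,\tau\,\tau_x\,\psi''\,.
\]
Multiplying the equation by $F^2/\tau_x$ and using \eqref{profile} gives \eqref{psi}.

The jump conditions in \eqref{eigen} read
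\[
\chi\{H\}=-\{H\psi\}_\xi\,,\qquad
-\chi\{g\}=\Big\{\frac{2\lambda}{F}\psi+g\,(\psi-\tau\psi')\Big\}_\xi\,.
\]
The first one determines $\chi$. At both ends of the cell, $F^2\big(g-H\{g\}/\{H\}\big)=-m$. Hence, after multiplication by $F^2$, the second one is $\{E\}_\xi=0$.
\end{proof}

We now factor out the slow wave. Set
\[
\sigma:=\sqrt\tau\,,\qquad b:=\frac{1+\tau^{-3/2}}{2}\,,\qquad k:=\frac{1-b}{P}\,,\qquad\cP:=\tau^{3/2}P\,.
\]
The function $k$ is smooth and positive on $(0,\beta^2)$, and it solves $Pk^2-k+(1-\tau^{-3})/(4P)=0$. Therefore the substitution $\psi=\exp(-\Lambda\int_1^\tau k)\,\varphi$ removes the terms in $\Lambda^2$ and turns \eqref{psi} into
\begin{equation}\label{phi}
\cP\varphi''+\Lambda(\varphi'+\gamma\varphi)=0\,,\qquad
\gamma:=\tau^{3/2}\Big(\tau(F+1-\tau)\frac{1-\tau^{-3}}{P}-Pk'\Big)\,.
\end{equation}
With $D=P/(\tau-1)=(F-\tau)^2-\tau$ and $p=\sigma^2+\sigma+1$, we find
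\[
\gamma=\frac{(F+1-\tau)(\tau^2+\tau+1)}{\sigma D}+\frac{(\sigma^3-1)D'}{2D}+\frac{p}{2(\sigma+1)}-\frac{3}{4\tau}\,.
\]
Since $\tau^2+\tau+1=p\,(\sigma^2-\sigma+1)$ and $\sigma^3-1=p\,(\sigma-1)$, the first two terms add up to $p\,(2F+2-\sigma^2-\sigma)/(2\sigma D)$. Thus
\begin{equation}\label{gamma}
\gamma=\frac{\kappa_1}{\beta^2-\tau}+S\,,\qquad
\kappa_1:=\frac12\Big(\sigma+1+\frac1\sigma\Big)(1+A)\,,\qquad
A:=\frac{\beta^2+1-\sigma}{(\beta+1)^2-\sigma^2}\,,
\end{equation}
where
\begin{equation}\label{S}
S:=\frac\sigma2+\frac1{2(\sigma+1)}-\frac3{4\sigma^2}
=\frac{(\sigma-1)(2\sigma^3+4\sigma^2+6\sigma+3)}{4\sigma^2(\sigma+1)}\,.
\end{equation}
In particular $\gamma(1)=3/(F-2)=1/(\tau_0-1)$, and $\kappa_1>3/2$ on $(0,\beta^2]$. We finally introduce the weight and the coupling coefficient
\[
f(\tau):=\exp\Big(-\int_1^\tau\gamma\Big)\,,\qquad\omega:=\gamma^2-\gamma'\,.
\]

\begin{lemma}\label{l:weight}
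On $(0,\beta^2)$ one has $-(\ln(bf))'\geq\kappa_1/(\beta^2-\tau)$, so that $bf$ is strictly decreasing. On $(0,1]$ one has $-(\ln(bf))'\geq\kappa_1/(\beta^2-\tau)+3/4$.
\end{lemma}

\begin{proof}
We have $-(\ln(bf))'=\kappa_1/(\beta^2-\tau)+S-b'/b$. For $\sigma\geq1$, both $S$ and $-b'/b$ are nonnegative. For $\sigma\leq1$,
\[
S-\frac{b'}{b}=\frac3{4\sigma^2}\,\frac{1-\sigma^3}{1+\sigma^3}+\Big(\frac\sigma2+\frac1{2(\sigma+1)}\Big)
\geq\frac38(1-\sigma)+\Big(\frac34-\frac38(1-\sigma)\Big)\,,
\]
where the convex function in parentheses has been bounded by its tangent at $\sigma=1$.
\end{proof}

\subsection{Integration from the characteristic point}

In terms of $V:=\varphi'+\gamma\varphi$, Equation \eqref{phi} gives
\begin{equation}\label{system}
\varphi'=-\gamma\varphi+V\,,\qquad V'=\Big(\gamma-\frac\Lambda\cP\Big)V-\omega\varphi\,.
\end{equation}
Let $\Pi:=\{\Lambda\in\C\,;\,\Re\Lambda>-P'(1)/4\}$.

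\begin{proposition}\label{p:volterra}
Let $I\subset(0,\beta^2)$ be a compact interval with $1$ in its interior. For $\Lambda\in\Pi$, System \eqref{system} has a Lipschitz solution $(\varphi,V)$ on $I$ with $(\varphi,V)(1)=(1,0)$. It is analytic in $\Lambda$, real when $\Lambda$ is real, and it satisfies
\begin{equation}\label{Vbound}
|\varphi|+|\varphi'|\leq C\,,\qquad|V(\tau)|\leq C\,\frac{|\tau-1|}{1+|\Lambda|}\,,
\end{equation}
with $C$ independent of $\Lambda$. Moreover $\varphi''=-\Lambda V/\cP$. When $\Lambda\neq0$, the $H^2(I)$ solutions of \eqref{phi} are exactly the multiples of $\varphi$.
\end{proposition}

\begin{proof}
For $\vartheta$ strictly between $1$ and $\tau$, set $\Gamma(\tau,\vartheta)=\exp(-\Lambda\int_\vartheta^\tau1/\cP)$. The integral is nonnegative, since $\cP$ has the sign of $\tau-1$. It differs from $P'(1)^{-1}\ln\frac{\tau-1}{\vartheta-1}$ by a bounded quantity. So $|\Gamma|\leq C\big(\frac{\tau-1}{\vartheta-1}\big)^{1/4}$ on $\Pi$. Consider
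\begin{equation}\label{volterra}
V(\tau)=-\frac1{f(\tau)}\int_1^\tau\Gamma(\tau,\vartheta)\,(\omega f\varphi)(\vartheta)\dd\vartheta\,,\qquad
\varphi(\tau)=f(\tau)\Big(\varphi(1)+\int_1^\tau\frac Vf\Big)\,.
\end{equation}
The first formula bounds $|V(\tau)|$ by $C|\tau-1|$ times the supremum of $|\varphi|$ between $1$ and $\tau$. Hence Picard iterations converge like an exponential series, uniformly on $\Pi$. For each value of $\varphi(1)$ they provide a unique bounded solution, which is analytic in $\Lambda$. This solution satisfies \eqref{system}, so it is Lipschitz and $\varphi''=-\Lambda V/\cP$. To gain the factor $1/|\Lambda|$ in \eqref{Vbound}, write $\Gamma=\Lambda^{-1}\cP(\vartheta)\,\partial_\vartheta\Gamma$ and integrate by parts, using that $(\cP\omega f\varphi)'$ is bounded.

Conversely, let $\varphi\in H^2(I)$ solve \eqref{phi} with $\Lambda\neq0$. Then $V\in H^1$ and $V/\cP\in L^2$. It follows that $V(1)=0$ and $|V(\vartheta)|\leq C|\vartheta-1|^{1/2}$. Integrating the second equation of \eqref{system} from $\vartheta$ to $\tau$ and letting $\vartheta\to1$ gives \eqref{volterra}.
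\end{proof}

From now on $(\varphi,V)$ is this normalized solution. It does not depend on $\tau_-$.

\begin{proposition}\label{p:dispersion}
Set $T:=\int_{\tau_+}^{\tau_-}k>0$, and
\begin{equation}\label{M}
M_\pm(\Lambda):=b_\pm f_\pm+\int_1^{\tau_\pm}K_\pm V\dd\tau\,,\qquad
K_\pm(\tau):=\frac{b_\pm f_\pm}{f(\tau)}-\frac{L(\tau)}{\cP(\tau)}\,.
\end{equation}
Then
\begin{equation}\label{N}
N_\pm:=\big(P\varphi'+(\Lambda b-m)\varphi\big)(\tau_\pm)=\delta+\Lambda M_\pm(\Lambda)\,.
\end{equation}
A number $\lambda\neq0$ with $\Lambda=2F\lambda\in\Pi$ is an eigenvalue with Floquet exponent $\xi$ if and only if
\begin{equation}\label{dispersion}
N_+(\Lambda)=\e^{\ii\xi X}\,\e^{-\Lambda T}\,N_-(\Lambda)\,.
\end{equation}
\end{proposition}

\begin{proof}
We have $E_\pm=\exp(-\Lambda\int_1^{\tau_\pm}k)\,N_\pm$. Thus \eqref{dispersion} follows from Lemma~\ref{l:scalar} and Proposition~\ref{p:volterra}.

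At $\tau_\pm$ we may replace $P$ by $L$. The function $L\varphi'-m\varphi$ has derivative $L\varphi''=-\Lambda LV/\cP$, and its value at $1$ is $-\gamma(1)L(1)-m=-\gamma(1)L(\tau_0)=\delta$. Hence
\[
N_\pm=\delta+\Lambda\Big(b_\pm\varphi(\tau_\pm)-\int_1^{\tau_\pm}\frac{LV}{\cP}\Big)\,.
\]
Inserting the second formula of \eqref{volterra} gives \eqref{N}.
\end{proof}

We shall also use \eqref{system} in the variable $\zeta:=\ln\frac{\beta^2-1}{\beta^2-\tau}$. Set
\begin{equation}\label{kappa}
\begin{gathered}
Y:=(\beta^2-\tau)V\,,\qquad\kappa:=(\beta^2-\tau)\gamma=\kappa_1+(\beta^2-\tau)S\,,\\
\Omega:=(\beta^2-\tau)^2\omega=\kappa(\kappa-1)-(\beta^2-\tau)\kappa_1'+(\beta^2-\tau)S-(\beta^2-\tau)^2S'\,.
\end{gathered}
\end{equation}
Then
\begin{equation}\label{zeta}
\partial_\zeta\varphi=-\kappa\varphi+Y\,,\qquad
\partial_\zeta Y=\Big(\kappa-1-\Lambda\,\frac{\beta^2-\tau}{\cP}\Big)Y-\Omega\varphi\,.
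\end{equation}

\subsection{High frequencies and instabilities - Proofs of Theorems~\ref{th:high} and~\ref{th:unstable}}

\subsubsection*{Proof of Theorem~\ref{th:high}}
The functions $(\tau-1)K_\pm$ are bounded. So \eqref{Vbound} yields
\begin{equation}\label{limit}
M_\pm(\Lambda)=b_\pm f_\pm+O\big((1+|\Lambda|)^{-1}\big)\qquad\text{on }\Pi\,.
\end{equation}
By Lemma~\ref{l:weight}, $0<b_-f_-<b_+f_+$. Choose $\eta>0$ such that $2F\eta<P'(1)/4$ and $\e^{2F\eta T}b_-f_-<b_+f_+$. Then $|\e^{-\Lambda T}N_-|<|N_+|$ when $\Re\lambda\geq-\eta$ and $|\lambda|$ is large, which rules out \eqref{dispersion}.\hfill\qed

\subsubsection*{Proof of Theorem~\ref{th:unstable}}
Assume $\delta<0$. The function $N_++\e^{-\Lambda T}N_-$ is real on $[0,\infty)$. It equals $2\delta$ at $0$ and, by \eqref{limit}, it is positive for large $\Lambda$. Its positive zero solves \eqref{dispersion} with $\xi=\pi/X$.

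We turn to long waves. As $\zeta\to\infty$, the matrix of \eqref{zeta} converges to a limit, with an error $O(\e^{-\zeta})$. Let $\kappa_\infty:=\kappa_1(\beta^2)>1$ and $\varpi:=\lim_{\tau\to\beta^2}(\beta^2-\tau)/\cP>0$. The eigenvalues of the limit solve
\[
\mu^2+(1+\varpi\Lambda)\mu+\kappa_\infty\varpi\Lambda=0\,.
\]
For small $\Lambda$, one of them is close to $-1$ and the other is
\[
\mu(\Lambda)=-\kappa_\infty\varpi\Lambda-\kappa_\infty(\kappa_\infty-1)\varpi^2\Lambda^2+O(\Lambda^3)\,.
\]
By Gr\"onwall's lemma $\e^{-\mu\zeta}(\varphi,Y)$ is bounded for $\zeta\geq1$. By Duhamel's formula it then converges, uniformly for small $\Lambda$, to a multiple $c_0(\Lambda)\,(1,\kappa_\infty+\mu)$ of the corresponding eigenvector. Thus $c_0$ is continuous. When $\Lambda=0$ we have $\varphi=(\tau_0-\tau)/(\tau_0-1)$, whence $c_0(0)\neq0$.

Let $\tau_-\to\beta^2$. Then $\tau_+$ has a limit in $(0,1)$ and $m$ has a limit $m_\infty>0$. By \eqref{N}, $N_+$ stays bounded whereas
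\[
\e^{-\mu\zeta(\tau_-)}N_-\longrightarrow c_0(\Lambda)\,\big(-m_\infty+O(\Lambda)\big)\,.
\]
Fix a small, nonzero, purely imaginary $\Lambda$. Then $\Re\mu>0$ and the above limit is not zero. So $|\e^{-\Lambda T}N_-|>|N_+|$ when $X$ is large enough. By \eqref{limit}, the opposite inequality holds at $\Lambda+t$ for large $t>0$. The two moduli therefore coincide at some point with positive real part, and there \eqref{dispersion} holds for some $\xi$.\hfill\qed

\section{Stable roll waves}\label{s:stable}

\subsection{Notation and result}

Throughout this section $2<F\leq3$. Thus $1<\beta\leq1.303$ and $d:=\beta^2-1\leq0.698$. We rescale the cell by setting
\[
\tau=1+d\,w\,,\qquad y:=1-w=\e^{-\zeta}\,,\qquad\tau_-=1+d\,a\,,\qquad\tau_+=1-d\,s\,.
\]
For fixed $F$, waves are parametrized by $a\in(0,1)$, and $X$ increases with $a$.

\begin{theorem}\label{th:stable}
Let $2<F\leq3$. There is exactly one period $X_1$ for which $\delta=0$, that is, for which the chord of $P$ over $[\tau_+,\tau_-]$ vanishes at $(F+1)/3$. The corresponding value $a_1$ of $a$ lies in $(0.69,0.73)$. Moreover,
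\begin{enumerate}
\item roll waves with $X<X_1$ are unstable;
\item there exists $X_2>X_1$ such that roll waves with $X_1<X<X_2$ are diffusively stable.
\end{enumerate}
\end{theorem}

\subsection{Location of the threshold}

\begin{lemma}\label{l:chord}
One has
\begin{equation}\label{sa}
\frac1a+d\leq\frac1s\leq\frac1a+\frac{4d}3\,,
\end{equation}
\begin{equation}\label{LP}
\frac LP=1-\frac{(a-w)(w+s)}{w\,y}\,Z\,,\qquad Z:=1+\frac{d\,(1-a+s)}{(\beta+1)^2-\tau}\,.
\end{equation}
If $0.69\leq a\leq0.73$, then $0.42\leq s\leq a$, $\ 0.66\leq\tau_+<\tau_-\leq1.51$, and
\begin{equation}\label{LPlow}
\frac LP\geq1-\frac{a^2-w^2}{w\,y}\qquad\text{for }0<w\leq a\,.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{RH}, $\tau_+$ is the positive root of the polynomial $2\tau_-^2\tau^2-\tau-\tau_-$. At $1/\tau_-$ this polynomial equals $2-\tau_--1/\tau_-\leq0$. With $t=da$, at $(3+t)/(3+4t)$ it equals $2t^4/(3+4t)^2\geq0$. Hence $1/(1+t)\leq\tau_+\leq(3+t)/(3+4t)$, which is \eqref{sa}. The bounds on $s$ and $\tau_\pm$ follow.

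The monic cubic $P-L$ vanishes at $\tau_\pm$ and its roots have the same sum as those of $P$. So its third root is $(\beta+1)^2+d(1-a+s)$. This gives \eqref{LP}.

For \eqref{LPlow} we need $(Z-1)(w+s)\leq a-s$. We have $(\beta+1)^2-\tau\geq3$ and, by \eqref{sa}, $a-s\geq d\,a\,s$. So it suffices that $(1-a+s)(a+s)-3as\leq0$. The left-hand side is convex in $s$. It equals $2a-3a^2<0$ at $s=a$, and $0.5964-0.26\,a-a^2<0$ at $s=0.42$.
\end{proof}

The point $\tau_0$ corresponds to
\[
w_0=\frac{\beta+2}{3(\beta+1)}=\frac12-\epsilon\,,\qquad
\epsilon=\frac{d}{6(\beta+1)^2}\in\Big[\frac d{32},\,0.022\Big]\,.
\]
In particular $w_0\geq0.478$.

\begin{proposition}\label{p:threshold}
There is $a_1\in(0.69,0.73)$ such that $\delta$ has the sign of $a-a_1$.
\end{proposition}

\begin{proof}
We know that $\delta<0$ when $a\leq w_0$. Since $P''=6\tau-4(F+1)<0$ on $(0,\beta^2)$, the value $L(\tau_0)$ strictly decreases as the interval $[\tau_+,\tau_-]\ni\tau_0$ expands. So $\delta$ is increasing for $a\geq w_0$, and two values of $a$ remain to be tested.

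When $a=0.69$, \eqref{LPlow} gives $(L/P)(\tau_0)\geq(w_0-a^2)/(w_0(1-w_0))>0$. Thus $\delta<0$.

Let $a=0.73$. Then $s\geq0.43$ by \eqref{sa}. At $\tau_0$ we have $(\beta+1)^2-\tau_0=(2\beta^2+5\beta+2)/3\leq4$, so that $Z\geq1+0.175\,d$. Also
\[
(a-w_0)(w_0+s)=0.23\,(0.5+s)+\epsilon\,(0.27+s-\epsilon)\geq0.23\,(0.5+s)+0.021\,d\,.
\]
Using $d\geq\frac34(1/s-1/a)$, we get
\[
(a-w_0)(w_0+s)Z\geq0.23\,(0.5+s)+0.058\,d\geq0.055+0.23\,s+\frac{0.0435}{s}\geq0.255\,.
\]
This exceeds $w_0(1-w_0)$. By \eqref{LP}, $L(\tau_0)<0$, that is, $\delta>0$.
\end{proof}

\subsection{Linear estimates}

We first bound the coefficients of \eqref{zeta}, then its solution, and finally $M_\pm$.

\begin{lemma}\label{l:coefficients}
For $0.81\leq\sigma\leq\beta$ one has $\kappa_1\geq2$. Moreover
\begin{align*}
2&\leq\kappa\leq2.25\,,&|\Omega|&\leq3&&\text{if }1\leq\sigma\leq\beta\,,\\
1.5&\leq\kappa\leq2.15\,,&|\Omega|&\leq2.9&&\text{if }0.81\leq\sigma\leq1\,.
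\end{align*}
\end{lemma}

\begin{proof}
The inequality $A\geq1/3$ is equivalent to $2\beta(\beta-1)+(\sigma-1)(\sigma-2)\geq0$, which holds for $\sigma\leq\beta$. So $\kappa_1\geq2$.

For $0<\theta<1$, the function $\theta((\beta+1)^2-\sigma^2)-(\beta^2+1-\sigma)$ is concave in $(\beta,\sigma)$. It is positive at the vertices of $[1,1.303]^2$ when $\theta=0.4$, and at those of $[1,1.303]\times[0.81,1]$ when $\theta=0.41$. Hence $A\leq0.4$ if $\sigma\geq1$, and $A\leq0.41$ if $\sigma\leq1$. On these two ranges $\sigma+1+1/\sigma$ is at most $3.071$ and $3.045$ respectively. In both cases $\kappa_1\leq2.15$. We also have
\[
\kappa_1'=\frac1{4\sigma}\Big[\Big(1-\frac1{\sigma^2}\Big)(1+A)+\Big(\sigma+1+\frac1\sigma\Big)\frac{2\sigma A-1}{(\beta+1)^2-\sigma^2}\Big]\,,\qquad
S'=\frac3{4\sigma^4}+\frac{\sigma+2}{4(\sigma+1)^2}\,,
\]
with $(\beta+1)^2-\sigma^2\geq3$.

Let $\sigma\geq1$. Then $-1/3\leq2\sigma A-1\leq0.043$, which gives $-0.09\leq\kappa_1'\leq0.16$. Besides, $0<S'\leq1$ and $\beta^2-\tau\leq0.7$. By \eqref{S},
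\[
0\leq(\beta^2-\tau)S=(\beta-\sigma)(\sigma-1)\,\frac{\beta+\sigma}{\sigma+1}\,\frac{2\sigma+4+6\sigma^{-1}+3\sigma^{-2}}{4}
\leq\frac{15}{32}(\beta-1)^2(\beta+1)\leq0.1\,,
\]
since the last two fractions decrease in $\sigma$. Now \eqref{kappa} yields $2\leq\kappa\leq2.25$ and
\[
2-0.112-0.49\leq\Omega\leq2.8125+0.063+0.1\,.
\]

Let $\sigma\leq1$. Then $-0.46\leq2\sigma A-1\leq0$, which gives $-0.38\leq\kappa_1'\leq0$. Besides, $0<S'\leq2$, $\ -0.47\leq S\leq0$ and $\beta^2-\tau\leq1.05$. Now \eqref{kappa} yields $1.5\leq\kappa\leq2.15$ and
\[
0.75-0.5-2.21\leq\Omega\leq2.4725+0.4\,.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:Y}
Let $0.69\leq a\leq0.73$ and $\Re\Lambda\geq0$. Then
\[
|Y|\leq\frac{12}{19}\,\frac{1-y^5}{y^2}\quad\text{for }0\leq w\leq a\,,\qquad\qquad
|Y|\leq3\,|w|\,y\quad\text{for }-s\leq w\leq0\,.
\]
\end{lemma}

\begin{proof}
Because $\cP$ has the sign of $\zeta$, the term of \eqref{zeta} that contains $\Lambda$ cannot increase $|Y|$ as one moves away from $\zeta=0$. For $\zeta>0$, Lemma~\ref{l:coefficients} thus gives, almost everywhere,
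\[
\partial_\zeta|\varphi|\leq-2|\varphi|+|Y|\,,\qquad\partial_\zeta|Y|\leq3|\varphi|+\tfrac54|Y|\,,
\]
with initial values $(1,0)$. This system is cooperative, with eigenvalues $2$ and $-11/4$. By comparison $|Y|\leq\frac{12}{19}(y^{-2}-y^{11/4})$, which implies the first bound.

For $\zeta<0$ we get in the same way
\[
-\partial_\zeta|\varphi|\leq2.15\,|\varphi|+|Y|\,,\qquad-\partial_\zeta|Y|\leq2.975\,|\varphi|-0.5\,|Y|\,.
\]
The constant $2.975>2.9$ is chosen so that the eigenvalues are $3$ and $-1.35$. Hence
\[
\frac{|Y|}{y}\leq\frac{2.975}{4.35}\,(y^2-y^{-2.35})\,.
\]
The derivative $2y+2.35\,y^{-3.35}$ of the last factor is convex, and it is at most $4.35$ at $y=1$ and at $y=1.73$. So this factor is at most $4.35\,(y-1)$.
\end{proof}

Note that $|V\dd\tau|=|Y|\,|\mathrm dw|/y$ in \eqref{M}.

\begin{proposition}\label{p:minus}
If $a_1\leq a\leq0.73$ and $\Re\Lambda\geq0$, then $|M_-(\Lambda)|\leq1.9$.
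\end{proposition}

\begin{proof}
For $0<w\leq a$ set $\rho:=(1-a)/y\leq1$. By Lemma~\ref{l:coefficients}, $\rho^{9/4}\leq f_-/f\leq\rho^2$. We claim that
\begin{equation}\label{Kminus}
|K_-|\leq\frac{(a-w)^2}{w\,y^2}+\frac{\rho^2}4\,.
\end{equation}
For the upper bound, write
\[
K_-\leq(b_--\tau^{-3/2})\,\rho^2+\tau^{-3/2}\Big(\rho^2-\frac LP\Big)\,.
\]
Here $b_--\tau^{-3/2}\leq(1-\tau_-^{-3/2})/2\leq1/4$. Moreover, by \eqref{LPlow},
\[
\rho^2-\frac LP\leq\rho^2-1+\frac{a^2-w^2}{w\,y}=\frac{(a-w)^2}{w\,y^2}\,.
\]

For the lower bound, observe that $K_->0$ where $L\leq0$. Let $w_L$ be the zero of $L$ and assume $w>w_L$. Since $\delta\geq0$, we have $w_L\geq w_0\geq0.478>a/2$. By convexity of $\tau^{-3/2}$ it follows that $\tau^{-3/2}\leq b_-$. Next, $P_-/P\leq a\rho/w$ and $a-w=(1-a)(1/\rho-1)$. Thus
\[
\frac LP=\frac{w-w_L}{a-w_L}\,\frac{P_-}{P}
\leq\rho\,\Big(1-\frac{w_L(1-a)}{w\,(a-w_L)}\Big(\frac1\rho-1\Big)\Big)\leq1.7\,\rho-0.7\,,
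\]
where we used $\frac{0.478\times0.27}{0.73\times0.252}\geq0.7$. Since $\rho^{5/4}\geq1.25\rho-0.25$,
\[
\rho^{9/4}+\frac{\rho^2}4-\frac LP\geq1.5\,\rho^2-1.95\,\rho+0.7>0\,.
\]
Hence $K_-\geq b_-(\rho^{9/4}-L/P)\geq-\rho^2/4$, and \eqref{Kminus} is proved.

We insert \eqref{Kminus} and Lemma~\ref{l:Y} in \eqref{M}, using $1-y^5=w(1+y+\dots+y^4)$ and $b_-f_-\leq(1-a)^2$. With $y_-=1-a\in[0.27,0.31]$, this gives
\[
|M_-|\leq y_-^2+\frac{12}{19}\sum_{n=1}^5\int_{y_-}^1\frac{(y-y_-)^2}{y^n}\dd y+\frac{3}{76\,y_-^2}\,.
\]
The five integrals decrease with $y_-$. With $\ell=\ln(1/y_-)$ they equal
\begin{gather*}
\tfrac12(1-y_-^2)-2y_-(1-y_-)+y_-^2\ell\,,\qquad1-y_-^2-2y_-\ell\,,\qquad\ell-2(1-y_-)+\tfrac12(1-y_-^2)\,,\\
\frac{(1-y_-)^3}{3y_-}\,,\qquad\frac1{12y_-^2}-\frac12+\frac{2y_-}3-\frac{y_-^2}4\,.
\end{gather*}
At $y_-=0.27$ they are less than $0.165$, $0.221$, $0.313$, $0.481$ and $0.805$. Therefore $|M_-|\leq0.097+1.254+0.542<1.9$.
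\end{proof}

\begin{proposition}\label{p:plus}
If $0.69\leq a\leq0.73$ and $\Re\Lambda\geq0$, then $\Re M_+(\Lambda)\geq2$.
\end{proposition}

\begin{proof}
Set $z:=1-\tau_+=d\,s\leq0.34$. For $w=-r\in[-s,0)$, set $\rho:=s/r\geq1$, so that $\tau=1-z/\rho$. We claim that
\begin{equation}\label{Kplus}
|K_+|\leq\tau^{-3/2}(\rho-1)+\tfrac12(\tau^{-3/2}-1)\,.
\end{equation}
By \eqref{LP}, $L/P=1+(\rho-1)\,Z\,(a+r)/(1+r)$. Here $1\leq Z\leq1+d/(\beta^2+2\beta)\leq1.163$, and $0.69\leq(a+r)/(1+r)\leq2a/(1+a)\leq0.844$. Thus
\[
1+0.69\,(\rho-1)\leq\frac LP\leq\rho\,.
\]
Lemma~\ref{l:weight} gives $b_+f_+/f\geq b$. So $-K_+\leq\tau^{-3/2}\rho-b$, which is the right-hand side of \eqref{Kplus}.

In the other direction, by Lemma~\ref{l:coefficients} and the convexity of $t\mapsto\ln(1+s\,\e^{-t})$,
\[
\frac{f_+}{f}\leq\Big(\frac{1+s}{1+s/\rho}\Big)^{2.15}\leq\rho^{2.15\,s/(1+s)}\leq\rho\,.
\]
The quantity $(\tau/\tau_+)^{3/2}$ is a convex function of $1/\rho\in[0,1]$, and $\tau_+^{-3/2}\leq1.87$. Hence
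\[
\tau^{3/2}b_+\leq\tfrac12\big(1+(\tau/\tau_+)^{3/2}\big)\leq1+0.44\,(1-1/\rho)\,.
\]
It follows that $\tau^{3/2}K_+\leq(1.44-0.69)(\rho-1)$, and \eqref{Kplus} is proved.

By convexity again, $\tau^{-3/2}\leq1+2.6\,z\,r/s$. With Lemma~\ref{l:Y} we obtain
\[
|M_+-b_+f_+|\leq3\int_0^s\Big[(s-r)\Big(1+2.6\,\frac{zr}{s}\Big)+1.3\,\frac{zr^2}{s}\Big]\dd r=s^2\,(1.5+2.6\,z)\,.
\]
On the other hand, Lemma~\ref{l:weight} and $\kappa_1\geq2$ give $b_+f_+\geq(1+s)^2(1+0.75\,z)$. Therefore
\[
\Re M_+\geq1+2s-0.5\,s^2+z\,(0.75+1.5\,s-1.85\,s^2)\,.
\]
For $0.42\leq s\leq0.73$ the coefficient of $z$ is at least $0.85$. By \eqref{sa}, $z\geq0.75\,(1-s/0.69)$. Thus
\[
\Re M_+\geq1+2s-0.5\,s^2+0.6375\,(1-s/0.69)\,.
\]
This concave function exceeds $2.001$ at $s=0.42$ and $2.15$ at $s=0.73$.
\end{proof}

\subsection{Diffusive stability - Proof of Theorem~\ref{th:stable}}

The statements on $X_1$ and the first item follow from Proposition~\ref{p:threshold} and Theorem~\ref{th:unstable}.

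Fix $F$ and let $a_1<a\leq0.73$. By \eqref{Vbound}, the functions $M_\pm$ are analytic and bounded on $\Pi$, uniformly in $a$. They are real on the real axis. Cauchy's estimate therefore provides a constant $C_1$, independent of $a$, such that
\[
|\Im(M_+-M_-)(\Lambda)|\leq C_1\,|\Im\Lambda|\qquad\text{when }\Re\Lambda\geq0\,.
\]
On this half-plane $\Re(M_+-M_-)>0$, by Propositions~\ref{p:minus} and~\ref{p:plus}. Since $\delta>0$, the same propositions give
\[
|N_+|^2-|N_-|^2=|\Lambda|^2\big(|M_+|^2-|M_-|^2\big)+2\delta\,\Re\big(\Lambda(M_+-M_-)\big)\geq(0.39-2\delta C_1)\,|\Lambda|^2\,.
\]
As $\delta\to0$ when $a\to a_1$, there is $a_2\in(a_1,0.73]$ such that, for $a_1<a<a_2$,
\begin{equation}\label{gap}
|N_+|^2-|N_-|^2\geq\tfrac15\,|\Lambda|^2\qquad\text{when }\Re\Lambda\geq0\,.
\end{equation}
We let $X_2$ be the period associated with $a_2$, and we fix $a\in(a_1,a_2)$.

By \eqref{gap}, the dispersion relation \eqref{dispersion} has no nonzero solution with $\Re\Lambda\geq0$. Combining this with Theorem~\ref{th:high} and compactness, we see that for any neighborhood of $0$ there is $\eta>0$ such that all eigenvalues with $\Re\lambda\geq-\eta$ lie in that neighborhood.

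Near $0$, the function $G:=\e^{-\Lambda T}N_-/N_+$ is analytic, with $G(0)=1$ and
\[
\ln G(\Lambda)=g_1\Lambda+g_2\Lambda^2+O(\Lambda^3)\,,\qquad
g_1=-T-\frac{M_+(0)-M_-(0)}{\delta}<0\,,\qquad g_2\in\R\,.
\]
For real $\nu$, \eqref{gap} gives $|G(\ii\nu)|^2\leq1-\nu^2/(5|N_+(\ii\nu)|^2)$. Hence $g_2\geq1/(10\,\delta^2)>0$. For small $\Lambda$, Equation \eqref{dispersion} reads $\ln G(\Lambda)=-\ii\xi X$. By the inverse function theorem, its solutions form a single analytic curve
\[
2F\lambda_c(\xi)=-\ii\,\frac{X}{g_1}\,\xi+\frac{g_2X^2}{g_1^3}\,\xi^2+O(\xi^3)\,.
\]
The coefficient of $\xi^2$ is negative, so the wave is diffusively stable.\hfill\qed

\begin{remark}
When $F\to2$ we have $d\to0$, $s-a\to0$, $Z\to1$ and $w_0\to1/2$. So \eqref{LP} shows that $a_1\to1/\sqrt2$, and \eqref{profile} then gives $X_1\to2\ln(1+\sqrt2)$. The shortest stable waves thus keep a period of order one while their amplitude vanishes.
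\end{remark}

\end{document}
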